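\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\graph}{\operatorname{graph}}

\begin{document}

\title[On the distance function of a planar DC graph]{A short proof that planar DC graphs have DC distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pokorn\'y and Zaj\'i\v cek proved that the distance function of the graph of a DC function $f:\R\to\R$ is DC (i.e., a difference of two convex functions) on $\R^2$. We give a short proof of this theorem which needs no approximation and no localization. The decomposition is explicit; its main term is an integral of suitably truncated distances from the normal lines of the graph.
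\end{abstract}

\maketitle

\section{Introduction}

For a nonempty closed set $F\subset\R^d$, put $d_F\coloneqq\dist(\cdot,F)$. A difference of two convex functions is called a DC function. The square of $d_F$ is always DC, while $d_F$ itself may fail to be (see \cite[p.~976]{BB}). Motivated by a question from the theory of WDC sets (\cite[Question~2, p.~829]{FPR}), Pokorn\'y and Zaj\'i\v cek obtained the following result (\cite[Theorem~3.3]{PZ1}).
\medskip

{\bf Theorem.} \ {\it If $F$ is the graph of a DC function $f:\R\to\R$, then $d_F$ is DC on $\R^2$.}
\medskip

They used it to study planar WDC sets in \cite{PZ2} and to characterize the planar sets with DC distance function in \cite{PZ3}. As far as we know, the analogous problem in $\R^d$, $d\geq3$, is open, and we do not consider it here.

The only earlier proof known to us is that of \cite{PZ1}, which is developed further in \cite[Section~3]{PZ3}. It localizes the problem using Hartman's theorem \cite{H} and the semiconcavity of $d_F$ off $F$, and then replaces the graph by inscribed polygons. A concave correction is constructed at each vertex, and the sum of the Lipschitz constants of these corrections is estimated. A ``concave mixing lemma'' shows that the corrected distance functions are concave, and the Arzel\`a--Ascoli theorem yields a decomposition in the limit.

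Our proof uses none of these steps. We write down one convex function $\Phi$ on $\R^2$, essentially the integral of the distances from all normal lines of $F$, and compare it with $d_F$ on a segment disjoint from $F$. If the slope of $d_F$ increases along the segment, then each intermediate slope comes from a normal line which crosses the segment. Each such line gives a kink to the integrand, and so the slope of $\Phi$ increases at least as much.

We keep two ideas of \cite{PZ1}: the use of the locally bounded variation of the slope of $f$, and the comparison of $d_F$ with the vertical distance $|y-f(x)|$ at points of $F$, including the function $G$ below. The plan of first finding a correction on $\R^2\setminus F$ appears in \cite[Section~3]{PZ3}. The parametrization in Lemma~\ref{param} is a variant of that of Minty \cite{M}. Our treatment of intermediate slopes is Darboux's classical argument, combined with a measure estimate as in Alexandrov's maximum principle. For closed convex curves, integrals of distances from normal lines were used by Akopyan and Glazyrin \cite{AG} to estimate perimeters.

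Section~2 fixes notation and lists the elementary facts we need. The theorem is proved in Section~3. In Section~4, which is not needed for that proof, we show that the same argument gives the main lemma of \cite[Section~3]{PZ3}.

\section{Preliminaries}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, $\lambda$ for the outer Lebesgue measure on $\R$, and $r^+\coloneqq\max(r,0)$. The set of points of $F$ nearest to $z$ is denoted by $\Pi_F(z)$.

A locally convex function on $\R^2$ is convex. A locally Lipschitz function on an interval is the integral of its derivative, so it is convex if this derivative is nondecreasing on a set of full measure. If $\mu:\R\to\R$ is Lipschitz and $S\subset\R$ is Borel, then
\begin{equation}\label{image}
\lambda(\mu(S))\leq\int_S|\mu'|.
\end{equation}
(This is clear for intervals, hence for open sets, and follows in general by outer regularity.)

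A DC function $f$ on $\R$ has finite one-sided derivatives $f'_\pm(x)$. We denote by $\partial f(x)$ the closed, possibly degenerate, interval with endpoints $f'_-(x)$ and $f'_+(x)$. If $q=(x,f(x))\in\Pi_{\graph f}(z)$, then
\begin{equation}\label{fermat}
\langle z-q,(1,m)\rangle=0\quad\text{for some } m\in\partial f(x).
\end{equation}
Indeed, $t\mapsto\frac12|z-(t,f(t))|^2$ has a minimum at $x$, so $0$ lies between its one-sided derivatives $-\langle z-q,(1,f'_\pm(x))\rangle$.

\section{Main result}

First we run through all tangent lines of the graph, including those at corners, with angular speed at most $1$.

\begin{lem}\label{param}
Let $f:\R\to\R$ be DC. Then there exist a continuous mapping $p:\R\to\R^2$ with $|p(s)|\to\infty$ as $|s|\to\infty$ and a $1$-Lipschitz function $\theta:\R\to(-\pi/2,\pi/2)$ such that, for each $x\in\R$ and $m\in\partial f(x)$, there is $s\in\R$ with $p(s)=(x,f(x))$ and $\theta(s)=\arctan m$.
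\end{lem}

\begin{proof}
Let $f=g-h$ with $g,h$ convex, and put $k(x)\coloneqq g(x)+h(x)+x^2$. The intervals $\partial k(x)$, $x\in\R$, are pairwise disjoint since $k$ is strictly convex. They cover $\R$ since $x\mapsto k(x)-sx$ attains its minimum for each $s$. Put $p(s)\coloneqq(x,f(x))$ for $s\in\partial k(x)$. The first coordinate of $p$ is nondecreasing and maps $\R$ onto $\R$, so $p$ is continuous and $|p(s)|\to\infty$ as $|s|\to\infty$.

Since both $k+f$ and $k-f$ are convex,
$$|f'_\alpha(x)-f'_\beta(y)|\leq|k'_\alpha(x)-k'_\beta(y)|,\qquad x,y\in\R,\ \ \alpha,\beta\in\{+,-\}.$$
Hence $\theta(k'_\pm(x))\coloneqq\arctan f'_\pm(x)$ correctly defines a $1$-Lipschitz function on the set of endpoints of the intervals $\partial k(x)$. Extend it affinely to each of these intervals. Then $\theta$ is $1$-Lipschitz on $\R$ and maps $\partial k(x)$ onto $\arctan(\partial f(x))$.
\end{proof}

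The next lemma is the core of the proof. In \eqref{phi}, the term $|\langle z-p(s),\tau(s)\rangle|$ is the distance of $z$ from a normal line. The other terms and the positive part serve only to make the integral converge.

\begin{lem}\label{core}
Let $F\subset\R^2$ be closed and $0\in F$. Let $p:\R\to\R^2$ be a Borel mapping with $|p(s)|\to\infty$ as $|s|\to\infty$, let $\theta:\R\to\R$ be $1$-Lipschitz, and put $\tau\coloneqq(\cos\theta,\sin\theta)$. Suppose that
\begin{equation}\label{normals}
\text{for each $z\notin F$ there is $s$ with $p(s)\in\Pi_F(z)$ and $\langle z-p(s),\tau(s)\rangle=0$.}
\end{equation}
Then
\begin{equation}\label{phi}
\Phi(z)\coloneqq\int_\R\Big(|\langle z-p(s),\tau(s)\rangle|+5|z|-2|p(s)|\Big)^+\,ds
\end{equation}
is a finite convex function on $\R^2$, and $\Phi-d_F$ is locally convex on $\R^2\setminus F$.
\end{lem}

\begin{proof}
The integrand $\psi_s(z)$ is convex and $6$-Lipschitz in $z$, and $0\leq\psi_s(z)\leq(6|z|-|p(s)|)^+$. So, for $z$ in a bounded set, it is bounded and vanishes outside a bounded set of parameters $s$. Thus $\Phi$ is finite and convex.

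Let $z(t)=z_0+tv$, where $t$ runs through an open interval on which $z(t)\notin F$. Put
$$u(t)\coloneqq d_F(z(t)),\qquad\vf(t)\coloneqq\Phi(z(t)),\qquad\vf_s(t)\coloneqq\psi_s(z(t)).$$
We have to show that the locally Lipschitz function $\vf-u$ is convex. It suffices to prove that
\begin{equation}\label{goal}
u'(b)-u'(a)\leq\vf'_+(b)-\vf'_+(a)
\end{equation}
whenever $a<b$ and $u'(a)$, $u'(b)$ exist. We can suppose that $u'(a)<u'(b)$. By dominated convergence, the right side of \eqref{goal} equals $\int_\R\Delta$, where
$$\Delta(s)\coloneqq(\vf_s)'_+(b)-(\vf_s)'_+(a)\geq0$$
is a Borel function. Put $\nu\coloneqq(-\sin\theta,\cos\theta)$,
$$\mu(s)\coloneqq\langle\nu(s),v\rangle\qquad\text{and}\qquad S\coloneqq\{s:\ \Delta(s)\geq2|\langle\tau(s),v\rangle|\}.$$
We claim that
\begin{equation}\label{cover}
(u'(a),u'(b))\subset\mu(S)\cup(-\mu(S)).
\end{equation}

Let $u'(a)<m<u'(b)$. Then $u(t)-mt$ attains its minimum over $[a,b]$ at some $c\in(a,b)$. Choose $s$ for the point $z(c)$ by \eqref{normals}. Since $|z(t)-p(s)|\geq u(t)$ with equality at $c$, the smooth function $|z(t)-p(s)|-mt$ also has a local minimum at $c$. Therefore
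$$m=\Big\langle\frac{z(c)-p(s)}{|z(c)-p(s)|},v\Big\rangle=\pm\mu(s).$$
Since $0\in F$, we have $z(c)\neq0$ and $|p(s)|\leq|z(c)|+d_F(z(c))\leq2|z(c)|$. So $5|z(t)|-2|p(s)|$ is positive and smooth for $t$ near $c$, and for these $t$
$$\vf_s(t)=|\langle\tau(s),v\rangle|\,|t-c|+5|z(t)|-2|p(s)|.$$
Thus the derivative of the convex function $\vf_s$ jumps by $2|\langle\tau(s),v\rangle|$ at $c$. Hence $s\in S$, which proves \eqref{cover}.

Finally, $|\mu'|=|\theta'|\,|\langle\tau,v\rangle|\leq\Delta/2$ almost everywhere on $S$. So \eqref{cover} and \eqref{image} give
$$u'(b)-u'(a)\leq2\lambda(\mu(S))\leq2\int_S|\mu'|\leq\int_\R\Delta,$$
which is \eqref{goal}.
\end{proof}

\begin{thm}\label{main}
If $f:\R\to\R$ is DC and $F\coloneqq\graph f$, then $d_F$ is DC on $\R^2$.
\end{thm}

\begin{proof}
After a translation, $0\in F$. By \eqref{fermat}, the mappings $p$, $\theta$ from Lemma~\ref{param} satisfy \eqref{normals}; let $\Phi$ be given by \eqref{phi}. Let $f=g-h$ with $g,h$ convex, and consider the convex functions
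$$G(x,y)\coloneqq\max(2g(x)-y,\,2h(x)+y),\qquad K(x,y)\coloneqq g(x)+h(x).$$
Since $(G-K)(x,y)=|y-f(x)|$, we have
\begin{equation}\label{major}
d_F\leq G-K\ \text{ on }\R^2,\ \text{ with equality on }F.
\end{equation}

Put $w\coloneqq\Phi+G-d_F$ and $w_0\coloneqq\Phi+K$. Then $w_0$ is convex, and $w\geq w_0$ with equality on $F$. For $\ep>0$, the function $\max(w,w_0+\ep)$ is locally convex on $\R^2\setminus F$ by Lemma~\ref{core}, and by continuity it equals $w_0+\ep$ on a neighbourhood of $F$. So it is convex on $\R^2$. Letting $\ep\to0$, we see that $w$ is convex. Thus $d_F=(\Phi+G)-w$ is DC.
\end{proof}

\section{Other results}

The sufficiency part of the characterization in \cite{PZ3} rests on an extension of Theorem~\ref{main} to certain unions of graphs (Lemma~3.6 in the arXiv version of \cite{PZ3}, stated there for $f_i$ constant on $(-\infty,0]$ and on $[1,\infty)$). This extension also follows from Lemma~\ref{core}. Here we use the mixing lemma \cite[Lemma~4.8]{VZ}: \emph{a continuous function on $\R^d$ whose graph is covered by the graphs of finitely many DC functions on $\R^d$ is DC.}

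\begin{prop}
Let $f_1,\dots,f_n$ be DC functions on $\R$ and let $H\neq\varnothing$ be a family of continuous functions on $\R$. If $F\coloneqq\bigcup_{\omega\in H}\graph\omega$ is closed and contained in $\bigcup_{i=1}^n\graph f_i$, then $d_F$ is DC.
\end{prop}

\begin{proof}
We can suppose that $0\in F$. By the mixing lemma, all $\omega\in H$ and all the functions $\max(f_i,f_j)$, $\min(f_i,f_j)$ are DC. Apply Lemma~\ref{param} to each of these maxima and minima. We merge the resulting finitely many pairs into one pair $(p,\theta)$. To do so, index their restrictions to the intervals $[r,r+1]$, $r\in\mathbb Z$, bijectively by $l\in\mathbb Z$, and shift the $l$-th restriction to $[5l,5l+1]$. On the gaps, which have length $4>\pi$, interpolate $\theta$ affinely and put $p(s)\coloneqq(s,0)$. Then $\theta$ is $1$-Lipschitz, $p$ is Borel, and $|p(s)|\to\infty$ as $|s|\to\infty$.

To verify \eqref{normals}, let $z\notin F$ and choose $q=(x,\omega(x))\in\Pi_F(z)$, where $\omega\in H$. By \eqref{fermat}, $\langle z-q,(1,m)\rangle=0$ for some $m\in\partial\omega(x)$. Some $f_i$ agrees with $\omega$ along a sequence strictly increasing to $x$, and some $f_j$ along a sequence strictly decreasing to $x$. Then
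$$f_i(x)=f_j(x)=\omega(x),\qquad(f_i)'_-(x)=\omega'_-(x),\qquad(f_j)'_+(x)=\omega'_+(x).$$
Put $f\coloneqq\max(f_i,f_j)$ if $\omega'_-(x)\leq\omega'_+(x)$, and $f\coloneqq\min(f_i,f_j)$ otherwise. In both cases $q=(x,f(x))$ and $m\in\partial f(x)$. So \eqref{normals} holds and Lemma~\ref{core} applies.

The vertical distance $\rho(x,y)\coloneqq\min_{\omega\in H}|y-\omega(x)|$ is upper semicontinuous as an infimum of continuous functions, and lower semicontinuous since $F$ is closed. At each point it equals one of the DC functions $|y-f_i(x)|$. By the mixing lemma, $\rho=G-K$ with $G,K$ convex. Then \eqref{major} holds, and the last paragraph of the proof of Theorem~\ref{main} applies without change.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AG} A.~Akopyan, A.~Glazyrin, \emph{On the total perimeter of disjoint convex bodies}, arXiv:2308.16340.

\bibitem{BB} M.~Ba\v c\'ak, J.~M.~Borwein, \emph{On difference convexity of locally Lipschitz functions}, Optimization 60 (2011), 961--978.

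\bibitem{FPR} J.~H.~G.~Fu, D.~Pokorn\'y, J.~Rataj, \emph{Kinematic formulas for sets defined by differences of convex functions}, Adv. Math. 311 (2017), 796--832.

\bibitem{H} P.~Hartman, \emph{On functions representable as a difference of convex functions}, Pacific J. Math. 9 (1959), 707--713.

\bibitem{M} G.~J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

\bibitem{PZ1} D.~Pokorn\'y, L.~Zaj\'i\v cek, \emph{On sets in $\R^d$ with DC distance function}, J. Math. Anal. Appl. 482 (2020), 123536; arXiv:1904.12223.

\bibitem{PZ2} D.~Pokorn\'y, L.~Zaj\'i\v cek, \emph{Remarks on WDC sets}, Comment. Math. Univ. Carolin. 62 (2021), 81--94.

\bibitem{PZ3} D.~Pokorn\'y, L.~Zaj\'i\v cek, \emph{A characterization of sets in $\R^2$ with DC distance function}, Czechoslovak Math. J. 72 (2022), 1--38; arXiv:2006.04303.

\bibitem{VZ} L.~Vesel\'y, L.~Zaj\'i\v cek, \emph{Delta-convex mappings between Banach spaces and applications}, Dissertationes Math. 289 (1989), 1--52.

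\end{thebibliography}

\end{document}
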